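\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Rbar}{\overline{\mathbb{R}^d}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\FT}{\mathsf{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rff}{\rho_{\mathrm{ff}}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the structure theorem for forward scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lohr, Oltman, Sussman and Zou showed that a perturbed plane wave on an
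asymptotically Euclidean space is the sum of a plane wave and a spherical wave
whose amplitudes are polyhomogeneous on a parabolic blowup of the forward
direction. We give a short proof. Near that direction we write the wave as a
superposition of outgoing WKB plane waves, and read off its structure from one
rescaled oscillatory integral. No model problem is solved at the front face.
The argument also sharpens the theorem: logarithms occur only to the first power.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A plane wave $e^{ix}$ on $\R^d=\R_x\times\R^{d-1}_{\by}$, $d\ge2$, that meets a
short-range inhomogeneity is described by a solution of
\[
  Pu=0,\qquad P=\triangle-1+Q,
\]
called the perturbed plane wave. Here $\triangle\ge0$ is the Laplacian, and the
coefficients of $Q$ decay like $r^{-L}$, where $r=|(x,\by)|$ and $L\ge2$. Along
every ray but the positive $x$-axis, $u$ splits into a part oscillating like
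$e^{ix}$ and a part oscillating like $e^{ir}$. In the region $|\by|^2\lesssim x$
the two phases differ by a bounded amount, and the two parts merge into a wake.
Lohr, Oltman, Sussman and Zou \cite[Thm.~3]{LOSZ} proved that both amplitudes are
polyhomogeneous on a compactification $X$ in which this region has a boundary face
of its own.

We reprove their theorem from the following picture.

\begin{theorem*}[Heuristic version]
Near the forward direction, the perturbed plane wave is a superposition of
outgoing WKB plane waves, with a density that is singular at a single point.
Rescaling that singularity produces the wake.
\end{theorem*}

The precise result is Theorem~\ref{thm:main}. Black boxes and singular potentials
are covered in \S\ref{sec:bb}.

\subsection{Discussion of proof}

The proof in \cite{LOSZ} removes errors one boundary face at a time. Most of its
length goes into two tasks.
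\begin{enumerate}
\item The transport equations are followed into the corner of a second blowup, and
the logarithms that could arise there are shown to cancel
\cite[\S4, Apps.~D, E]{LOSZ}.
\item An inverted harmonic oscillator is inverted at every order on the front
face. This takes a limiting absorption principle for that operator and a study of
its kernel and cokernel \cite[\S5, Apps.~F, G, J]{LOSZ}.
\end{enumerate}
Neither task arises here. We solve transport equations only in open cones where
their solutions are smooth. A superposition of approximate solutions is again an
approximate solution, so it leaves no error to remove at the front face. What
remains is to expand one explicit integral (Proposition~\ref{prop:wake}) and to
choose its density (Proposition~\ref{prop:match}).

All logarithms come from the identity $\log|\rho q|=\log\rho+\log|q|$. This is why
the plane wave amplitude has none. It also shows that the spherical wave amplitude
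has only first powers, whereas the construction in \cite[\S5.4]{LOSZ} allows the
power to grow with the order.

\subsection{Previous work}

\subsubsection{Classical results}
The WKB waves of \S\ref{sec:wkb} are standard; see \cite[\S3.1]{WY} and the
references there. Superposing them is the idea of the Isozaki--Kitada parametrix
\cite{IK}. Yafaev \cite{Ya} compared the incoming and outgoing WKB waves to
describe the diagonal singularity of the scattering matrix completely. These are
the closest antecedents of our method. Forward asymptotics of the wave itself go
back to Buslaev and Skriganov \cite{BS,Sk}. We know those two papers only from
their abstracts and from secondary accounts, and we claim no priority for
representing the wake by an integral.

\subsubsection{Geometric scattering theory}
The Poisson map and the boundary pairing used in \S\ref{sec:poisson} are taken
from Melrose \cite{Me}. Melrose and Zworski \cite{MZ} represented the Poisson
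kernel by oscillatory integrals, on any asymptotically conic manifold. In the
Euclidean case their theorem makes the scattering matrix a classical
pseudodifferential operator, up to the antipodal map. This already limits the
\emph{scattering amplitude} to one logarithm, and it suggests our class of
densities. We do not use it in the proof.

\subsubsection{The work of Lohr--Oltman--Sussman--Zou}
The space $X$, its defining functions below, the statement of the theorem and the
black-box formulation are from \cite{LOSZ}. The removal of a regular outgoing
error in \S\ref{sec:exist} is classical, and is the same there as here. No result
of \cite{LOSZ} is used.

\section{Main theorem}

Throughout, $z=(x,\by)$, $y=|\by|$, $e_1=(1,\mathbf 0)$, and
\[
  n=d-1,\qquad m=L-1 .
\]

\subsection{The compactification}

Let $\Rbar$ be the radial compactification, and $\rightarrow$ its boundary point
in the direction $e_1$. The functions $(1/x,\by/x)$ are coordinates near
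$\rightarrow$. For $x>0$, put
\begin{equation}\label{eq:coords}
  \rho=\frac{\sqrt{x+y^2}}{x},\quad \phi=\frac{\by}{\sqrt{x+y^2}},\quad
  \mu=1-|\phi|^2,\qquad\text{so that}\qquad
  \frac1x=\rho^2\mu,\quad \frac{\by}{x}=\rho\phi .
\end{equation}
The parabolic blowup $X$ is obtained by gluing
\[
  X_0=[0,\tfrac14)_\rho\times\{\phi\in\R^n:|\phi|\le1\}
\]
to $\Rbar\setminus\{\rightarrow\}$ by \eqref{eq:coords}. Its faces are the front
face $\mathrm{ff}=\{\rho=0\}$ and the lift $\mathrm{bf}$ of the sphere at
infinity, which is $\{\mu=0\}$ in $X_0$. This is the space of
\cite[\S2.1]{LOSZ}. Indeed, the charts used there are
\[
  (x^{-1/2},\,x^{-1/2}\by)=(\rho\mu^{1/2},\,\mu^{-1/2}\phi),\qquad
  (x/y^2,\,y/x,\,\by/y)=(\mu/|\phi|^2,\,\rho|\phi|,\,\phi/|\phi|).
\]
By \eqref{eq:coords}, $C^\infty(\Rbar)\subset C^\infty(X)$. We fix a global
defining function $\rff$ of $\mathrm{ff}$.

\subsection{Function spaces}

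For an open cone $\Gamma$, let $S^k(\Gamma)$ denote the classical symbols of order
$k$ near infinity in $\Gamma$. These are the products of $r^k$ with a function of
$(1/r,z/r)$ that is smooth up to $1/r=0$. Each has an expansion in homogeneous
terms of degrees $k,k-1,\dots$, and $S^{-\infty}(\Gamma)$ consists of those whose
expansion vanishes. We omit $\Gamma$ when it contains every direction.

As in \cite{LOSZ}, $\mathcal A^{(0,0),\mathcal F}(X)$ is the space of
polyhomogeneous functions that are smooth at $\mathrm{bf}$ and have index set
$\mathcal F$ at $\mathrm{ff}$. We need only the fact, immediate from Taylor's
theorem, that it contains $\rff^{\,j}(\log\rff)^kC^\infty(X)$ whenever
$(j,k)\in\mathcal F$.

\subsection{Theorem statement}

Let $L\ge2$ be an integer, and let
\begin{equation}\label{eq:P}
  P=\triangle-1+\sum_{j,k}\partial_j a^{jk}\partial_k
   +i\sum_j(b^j\partial_j+\partial_jb^j)+V,\qquad
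  a^{jk},b^j,V\in\langle r\rangle^{-L}C^\infty(\Rbar;\R),
\end{equation}
with $(\delta^{jk}-a^{jk})$ symmetric and positive definite. The Poisson map
\cite{Me} sends $g\in C^\infty(\Sph^n)$ to the solution of $P\,\Pi g=0$ of the
form
\begin{equation}\label{eq:Pi}
  \Pi g=r^{-n/2}(e^{-ir}g_-+e^{ir}g_+),\qquad g_\pm\in S^0,\quad
  g_-|_{r=\infty}=g .
\end{equation}
It extends continuously to distributions, as we shall see again in
\S\ref{sec:poisson}. The \emph{perturbed plane wave} is
\[
  u=C_n\,\Pi\delta_{-e_1},\qquad C_n=(2\pi)^{n/2}e^{i\pi n/4}.
\]

\begin{theorem}\label{thm:main}
Outside any given neighborhood of the origin, the perturbed plane wave can be
written as
\begin{equation}\label{eq:form}
  u=e^{ix}\Big(1+\frac{a}{r^{L-1}}\Big)+e^{ir}\frac{w}{r^{(d-1)/2}},
\end{equation}
where
\begin{equation}\label{eq:aw}
\begin{gathered}
  a\in\rff^{-(L-1)}C^\infty(X),\qquad w=w_0+\rff^{L-d}w_1+w_2\log\rff,\\
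  w_0\in C^\infty(\Rbar),\qquad w_1\in C^\infty(X),\qquad
  w_2\in C^\infty(\Rbar)\cap\rff^{L-d}C^\infty(X).
\end{gathered}
\end{equation}
It is the only solution of $Pu=0$ of this form.
\end{theorem}

In particular, $w\in\mathcal A^{(0,0),\mathcal F}(X)$ for the index set
\[
  \mathcal F=\big(\Z^{\ge\min(0,L-d)}\times\{0\}\big)\cup
             \big(\Z^{\ge\max(0,L-d)}\times\{1\}\big)
  \subset(\N\times\{0\})\cup(\Z^{\ge L-d}\times\N),
\]
where $0\in\N$. This is the assertion of \cite[Thm.~3]{LOSZ}.

\section{Outline of proof}

Step one builds WKB waves $e^{i\omega\cdot z}B_\pm(z,\omega)$. The incoming wave
$e^{ix}B_-(z,e_1)$ is valid in every direction except $e_1$. The outgoing waves
with $\omega$ near $e_1$ are valid in that direction. Step two determines the
structure on $X$ of a superposition of the outgoing waves. Step three chooses the
superposition so that its plane wave part agrees with the incoming wave. We then
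glue the two, and are left with a regular outgoing error.

Besides Borel's lemma, we quote two standard results.

\medskip
\noindent\textbf{(SP) Stationary phase} \cite[\S7.7]{Ho}.
\emph{Let $\Phi(\lambda,q)$ be smooth and real, for $q$ in an open subset of
$\R^n$. Suppose that for each value of the parameter $\lambda$ it has exactly one
critical point $q_*(\lambda)$, which is nondegenerate. Let $g(\mu,\lambda,q)$ be
smooth for $\mu\ge0$, with $q$-support in a fixed compact set. Then
\[
  \int e^{i\Phi/\mu}g\dd q=\mu^{n/2}e^{i\Phi(\lambda,q_*)/\mu}\,W(\mu,\lambda),
\]
with $W$ smooth for $\mu\ge0$. The coefficient of $\mu^k$ in the Taylor series of
$W$ is a smooth linear combination of derivatives of $g$ of order at most $2k$ at
$(0,\lambda,q_*)$. For $k=0$ it is
$(2\pi)^{n/2}e^{i\pi\operatorname{sgn}\Phi''/4}|\det\Phi''|^{-1/2}g$.}

\medskip
\noindent\textbf{(LAP) Limiting absorption for Schwartz data} \cite{Me,Va}.
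\emph{For $f\in\mathcal S(\R^d)$, the limits
$R_\pm f=\lim_{\varepsilon\downarrow0}(P\mp i\varepsilon)^{-1}f$ exist in
$L^2_{\mathrm{loc}}$. They are smooth, solve $PR_\pm f=f$, and belong to
$e^{\pm ir}S^{-n/2}$.}\footnote{The proof in \cite{LOSZ} uses the same input.
With first-order terms present, \cite[Thm.~1.1]{Va} gives conormality of
$e^{\mp ir}R_\pm f$. The expansion follows by writing the equation as in
\eqref{eq:radial} and integrating repeatedly in $r$.}

\section{Step one: incoming and outgoing WKB waves (the transport equation)}
\label{sec:wkb}

For $\omega\in\Sph^n$, let $\Gamma_\pm(\omega)$ be the complement in $\R^d$ of the
closed ray through $\mp\omega$.

\begin{proposition}\label{prop:wkb}
There are $B_\pm(\cdot,\omega)\in1+S^{-m}(\Gamma_\pm(\omega))$ such that
$e^{-i\omega\cdot z}P(e^{i\omega\cdot z}B_\pm)\in S^{-\infty}(\Gamma_\pm(\omega))$.
These symbols are jointly smooth in $(1/r,z/r,\omega)$.
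\end{proposition}

\begin{proof}
We have
\begin{equation}\label{eq:transport}
  e^{-i\omega\cdot z}Pe^{i\omega\cdot z}=-2i\,\omega\cdot\nabla+E_\omega,
\end{equation}
where $E_\omega$ lowers the order of a symbol by two and $E_\omega1\in S^{-m-1}$.
Start with the amplitude $1$. Suppose that the current error has leading term $g$,
homogeneous of degree $-j-1\le-2$. Add to the amplitude
\begin{equation}\label{eq:integrate}
  \mp\frac1{2i}\int_0^\infty g(z\pm t\omega,\omega)\dd t .
\end{equation}
The ray of integration and its limiting direction lie in $\Gamma_\pm(\omega)$. So
\eqref{eq:integrate} is smooth in $(z,\omega)$ and homogeneous of degree $-j$. The
operator $-2i\,\omega\cdot\nabla$ maps it to $-g$, so the error improves by one
order. Iterate, and sum the corrections by Borel's lemma.
\end{proof}

\section{Step two: the wake (one oscillatory integral)}

For an integer $j\ge1$, let $\cK^j$ be the space of functions
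\begin{equation}\label{eq:K}
  s(\eta)=|\eta|^{j-n}\alpha\Big(|\eta|,\frac{\eta}{|\eta|}\Big)
          +\beta(\eta)\log|\eta|,\qquad \eta\in\R^n\setminus0,
\end{equation}
where $\alpha\in C_c^\infty([0,\infty)\times\Sph^{n-1})$,
$\beta\in C_c^\infty(\R^n)$, and $\beta=O(|\eta|^{j-n})$. The last condition is
empty if $j\le n$. These functions are integrable. A \emph{smooth family} in
$\cK^j$ is one in which $\alpha$ and $\beta$ depend smoothly on parameters and are
supported in a fixed compact set.

Let $\cH^j$ be the space of functions
\[
  h(\eta)=|\eta|^{j-n}\alpha_0(\eta/|\eta|)+p(\eta)\log|\eta|,
\]
where $\alpha_0$ is smooth and $p$ is a homogeneous polynomial of degree $j-n$
(zero if $j<n$). The \emph{leading part} of \eqref{eq:K} is the $h\in\cH^j$ in
which $\alpha_0=\alpha(0,\cdot)$ and $p$ is the Taylor term of $\beta$ of degree
$j-n$. Fix $\chi\in C_c^\infty(\{|\eta|<1/2\})$ equal to $1$ near $0$. Then
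$s-\chi h\in\cK^{j+1}$.

Write $\omega(\eta)=(\sqrt{1-|\eta|^2},\eta)$. For an integrable $s$ supported in
$\{|\eta|<1/2\}$, define
\begin{equation}\label{eq:U}
  U_s(z)=\int e^{i\omega(\eta)\cdot z}B_+(z,\omega(\eta))\,s(\eta)\dd\eta,
  \qquad x>0 .
\end{equation}
The half-space $\{x>0\}$ lies in every $\Gamma_+(\omega(\eta))$. Hence
Proposition~\ref{prop:wkb} gives
\begin{equation}\label{eq:PU}
  PU_s\in S^{-\infty}(\{x>0\}),
\end{equation}
whatever the density $s$ is. The main result of this section is the following.

\begin{proposition}\label{prop:wake}
Let $s\in\cK^j$ have leading part $h$, with $\alpha,\beta$ supported in
$\{|\eta|<1/2\}$. Then, in the interior of $X_0$,
\[
  U_s=e^{ix}(\rho\mu)^jA+e^{ir}r^{-n/2}\big(\rho^{j-n}W_1+W_2\log\rho\big),
\]
where $A,W_1\in C^\infty(X_0)$ and $W_2\in S^0(\{x>0\})\cap\rho^{j-n}C^\infty(X_0)$.
Moreover, $A=\FT h(\phi)$ on $\{\mu=0\}$.
\end{proposition}

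Here $\FT s(\xi)=\int e^{i\xi\cdot\eta}s(\eta)\dd\eta$, extended to tempered
distributions.

\subsection{The densities}

The next lemma is the familiar description of kernels of classical
pseudodifferential operators; compare \cite[\S\S3.2, 7.1]{Ho}. We include its
proof.

\begin{lemma}\label{lem:K}
Let $j\ge1$.
\begin{enumerate}
\item[(a)] The map $h\mapsto\FT h|_{\R^n\setminus0}$ takes $\cH^j$ onto the space
of smooth functions homogeneous of degree $-j$.
\item[(b)] If $s\in\cK^j$ has leading part $h$, then $\FT s$ is a classical symbol
of order $-j$ with leading term $\FT h$.
\item[(c)] Multiplication by a smooth function $g$ preserves $\cK^j$ and
multiplies the leading part by $g(0)$. A change of variables
$\eta=\eta'+O(|\eta'|^2)$, defined near the supports of $\alpha$ and $\beta$,
preserves $\cK^j$ and the leading part.
\end{enumerate}
In \textup{(b)} and \textup{(c)}, smooth families go to smooth families.
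\end{lemma}

\begin{proof}
Suppose that a distribution $T$ is smooth off the origin and obeys symbol
estimates at infinity. Then $\FT(\chi T)$ is smooth. By integration by parts,
$\FT((1-\chi)T)$ is smooth off the origin and rapidly decreasing with all its
derivatives. So $\FT T$ is smooth off the origin, and it agrees with
$\FT(\chi T)$ to infinite order at infinity. The same holds with parameters, and
for $\FT^{-1}$.

(a) Let $\Theta$ be the Euler vector field, so that
$\FT(\Theta+n-j)=-(\Theta+j)\FT$. If $h\in\cH^j$, then $h$ is locally integrable
and $(\Theta+n-j)h=p$. Since $\FT p$ is supported at $0$, $\FT h$ is homogeneous
of degree $-j$ elsewhere.

Conversely, extend a given homogeneous function to a tempered distribution $c$.
Then $(\Theta+j)c$ is a finite combination of the $\partial^\gamma\delta$. Since
$(\Theta+j)\partial^\gamma\delta=(j-n-|\gamma|)\partial^\gamma\delta$, we can
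change the extension so that only terms with $|\gamma|=j-n$ remain. Then
$h=\FT^{-1}c$ satisfies $(\Theta+n-j)h=p$ for a homogeneous polynomial $p$ of
degree $j-n$. Thus $h-p\log|\eta|$ is homogeneous of degree $j-n$ and smooth off
the origin. As $j-n>-n$, it has no part supported at the origin. So $h\in\cH^j$.

(b) Removing leading parts repeatedly gives $s=\chi\sum_{j\le k<N}h_k+s_N$, with
$h_k\in\cH^k$ and $s_N\in\cK^N$. For $N>n$ we have $\cK^N\subset C_c^{N-n-1}$.
Hence $\FT s_N$ is $O(|\xi|^{n+1-N})$, as are all its derivatives in $\xi$ and in
the parameters. Since $N$ is arbitrary, $\FT s\sim\sum_k\FT h_k$ as a classical
symbol.

(c) Smooth functions of $\eta$ are smooth in polar coordinates, which gives the
first claim. For the second, $|\eta|/|\eta'|$ and $\eta/|\eta|$ are smooth
functions of $(|\eta'|,\eta'/|\eta'|)$. They equal $1$ and $\eta'/|\eta'|$ at
$|\eta'|=0$. Substitute these in \eqref{eq:K}, writing
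$\log|\eta|=\log|\eta'|+\log(|\eta|/|\eta'|)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:wake}}

Substitute $\eta=\rho q$ in \eqref{eq:U}. By \eqref{eq:coords}, the phase becomes
\[
  \omega(\rho q)\cdot z=x+\frac{\Phi}{\mu},\qquad
  \Phi=\phi\cdot q-\frac{|q|^2}{1+\sqrt{1-\rho^2|q|^2}},\qquad
  \nabla_q\Phi=\phi-\frac{q}{\sqrt{1-\rho^2|q|^2}} .
\]
The function $\Phi$ is smooth down to $\rho=0$, and its Hessian in $q$ is negative
definite. Its only critical point is $q_*=\phi/\sqrt{1+\rho^2|\phi|^2}$. There
$\omega=z/r$, so $\Phi/\mu=r-x$.

The amplitude $B=B_+(z,\omega(\rho q))$ is a smooth function of
$(1/x,\by/x,\rho q)$, hence of $(\rho,\phi,\rho q)$. It equals $1$ when $\mu=0$.

The density becomes
\begin{gather*}
  \rho^ns(\rho q)=\rho^jk_\rho(q)+(\log\rho)\,\rho^n\beta(\rho q),\\
  k_\rho(q)=|q|^{j-n}\alpha\Big(\rho|q|,\frac q{|q|}\Big)
            +\rho^{n-j}\beta(\rho q)\log|q| .
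\end{gather*}
Since $\beta=O(|\eta|^{j-n})$, the function $\rho^{n-j}\beta(\rho q)$ is smooth in
$(\rho,q)$ down to $\rho=0$. It is also $|q|^{j-n}$ times a smooth function of
$(\rho|q|,q/|q|)$.

Take a smooth partition of unity $1=\chi_0+\chi_1+\chi_2$ in $q$, with supports in
$\{|q|<\epsilon\}$, $\{0<|q|<3\}$ and $\{|q|>2\}$ respectively. The small constant
$\epsilon$ is fixed below. Then
\begin{equation}\label{eq:split}
  U_s=e^{ix}\rho^j(I_0+I_1+I_2)+(\log\rho)\,U_\beta,\qquad
  I_\ell=\int e^{i\Phi/\mu}\chi_\ell Bk_\rho\dd q .
\end{equation}
We treat the four terms in turn.

\smallskip
\emph{The singular point: $I_0\in\mu^jC^\infty(X_0)$.}
The amplitude $\chi_0Bk_\rho$ is a smooth family in $\cK^j$, parametrized by
$X_0$. Its leading part is $h$ when $\mu=0$. Differentiation under the integral
shows that $I_0$ is smooth where $\mu>0$, so we may assume $|\phi|>1/2$. Put
\[
  q'=q+(\Phi-\phi\cdot q)\frac{\phi}{|\phi|^2}=q+O(|q|^2),
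  \qquad\text{so that}\qquad \Phi=\phi\cdot q' .
\]
For $\epsilon$ small, independently of $(\rho,\phi)$, this is a change of
variables on $\{|q|<\epsilon\}$. By Lemma~\ref{lem:K}(c),
$I_0=\FT\tilde k(\phi/\mu)$ for a smooth family $\tilde k$ in $\cK^j$ with the
same leading part. By Lemma~\ref{lem:K}(b), $\mu^{-j}I_0$ is smooth up to $\mu=0$,
where it equals $\FT h(\phi)$.

\smallskip
\emph{The stationary point: $I_1\in e^{i(r-x)}\mu^{n/2}C^\infty(X_0)$.}
Here the amplitude is smooth and supported in a fixed compact set. Apply (SP) with
$\lambda=(\rho,\phi)$, and then set $\mu=1-|\phi|^2$.

\smallskip
\emph{The tail: $I_2$ is smooth on $X_0$ and vanishes to infinite order at
$\mu=0$.}
The amplitude is supported where $|q|>2$ and $\rho|q|<1/2$. In this region
$|\nabla_q\Phi|\ge|q|/2$. Say that a function $F$ there has order $\nu$ if
\[
  \partial_\rho^{\,l}\partial_\phi^{\gamma'}\partial_q^{\gamma}F
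  =O(|q|^{\nu+l-|\gamma|})\qquad\text{for all }l,\gamma,\gamma' .
\]
A function of $(\rho,\phi,\rho|q|,1/|q|,q/|q|)$ that is smooth on the closed range
of these variables has order $0$. Hence $\Phi$ has order $2$, the field
$\nabla_q\Phi/|\nabla_q\Phi|^2$ has order $-1$, and the amplitude has order
$j-n+1$, the extra $1$ allowing for $\log|q|$. Integrating by parts $N$ times, for
$\rho,\mu>0$, gives
\[
  I_2=\int\mu^Ne^{i\Phi/\mu}g_N\dd q,\qquad g_N\text{ of order }j-n+1-2N .
\]
Each derivative in $(\rho,\phi)$ worsens the bound on this integrand by at most a
factor $|q|^3/\mu^2$. Since $N$ is arbitrary, every derivative of $I_2$ is
$O(\mu^\infty)$, uniformly in $\rho$. This proves the claim.

\smallskip
\emph{The logarithm.}
The density $\beta$ is smooth. So (SP) applies to $U_\beta$ in the original
variable $\eta$, with small parameter $1/x$ and $\lambda=\by/x$. The critical
point is $\eta=\by/r$, and we get $U_\beta=e^{ir}r^{-n/2}W_2$ with $W_2$ smooth in
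$(1/x,\by/x)$. The coefficient of $x^{-k}$ in $W_2$ involves at most $2k$
derivatives of $\beta$ at $\by/r$. So it is $O((y/x)^{j-n-2k})$ when $2k\le j-n$.
Since $1/x\le\rho^2$ and $y/x\le\rho$, it follows that $W_2=O(\rho^{j-n})$. As
$W_2$ is smooth on $X_0$, it lies in $\rho^{j-n}C^\infty(X_0)$.

\smallskip
Finally, $\rho^j\mu^{n/2}=\rho^{j-n}x^{-n/2}$, and $r/x$ is smooth and positive on
$X_0$. The proposition now follows from \eqref{eq:split}, with
\[
  A=\mu^{-j}(I_0+I_2),\qquad W_1=(r/x)^{n/2}\mu^{-n/2}e^{i(x-r)}I_1 .
\]
\qed

\section{Step three: choosing the density (matching)}

From now on $B_\pm$ means $B_\pm(\cdot,e_1)$. Let $\Gamma=\{0<4y<x\}$, the
punctured cone whose directions are covered by $X_0$.

\begin{proposition}\label{prop:match}
There is $s\in\cK^m$, supported as in Proposition~\ref{prop:wake}, such that
\[
  e^{ix}B_++U_s-e^{ix}B_-\in e^{ir}S^{-n/2}(\Gamma).
\]
\end{proposition}

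\begin{proof}
Near infinity in $\Gamma$, the spaces $X$ and $\Rbar$ coincide, and $\rho$ is
smooth and positive. Also $\by=\phi/(\rho\mu)$. So for $s\in\cK^j$ with leading
part $h$, Proposition~\ref{prop:wake} gives
\begin{equation}\label{eq:As}
  U_s=e^{ix}A_s+e^{ir}W_s,\qquad
  A_s\in\FT h(\by)+S^{-j-1}(\Gamma),\quad W_s\in S^{-n/2}(\Gamma).
\end{equation}

Such a splitting is unique modulo $S^{-\infty}(\Gamma)$. Indeed, suppose that
$e^{ix}A+e^{ir}W$ decays rapidly, with $A$ and $W$ classical symbols. On a ray in
$\Gamma$ we have $r-x=\sigma r$ with $\sigma>0$. If the two expansions did not
both vanish on this ray, their highest power of $r$ would give constants $c,c'$,
not both zero, with $c+c'e^{i\sigma r}\to0$. That is impossible.

It follows that $s\mapsto A_s$ is linear modulo $S^{-\infty}(\Gamma)$. It also
follows, from \eqref{eq:PU}, that $P(e^{ix}A_s)\in S^{-\infty}(\Gamma)$.

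We now choose $h_k\in\cH^k$, $k\ge m$, so that
\[
  D_j:=B_--B_+-\sum_{m\le k<j}A_{\chi h_k}\in S^{-j}(\Gamma)
  \qquad\text{for all }j\ge m .
\]
This holds for $j=m$. Suppose that it holds for $j$, and let $c_j$ be the term of
degree $-j$ in $D_j$. Since $P(e^{ix}D_j)\in S^{-\infty}(\Gamma)$, equation
\eqref{eq:transport} gives $\partial_xc_j=0$. Each line
$\{\by=\text{const}\ne0\}$ meets $\Gamma$ in a half-line. Thus $c_j$ is a smooth
function of $\by\in\R^n\setminus0$ alone, homogeneous of degree $-j$. By
Lemma~\ref{lem:K}(a), $c_j=\FT h_j$ for some $h_j\in\cH^j$. Then
$D_{j+1}\in S^{-j-1}(\Gamma)$ by \eqref{eq:As}.

Borel's lemma, applied to $\alpha$ and to $\beta$, gives $s\in\cK^m$ with the
required support such that $s-\sum_{m\le k<j}\chi h_k\in\cK^j$ for every $j$. By
linearity and \eqref{eq:As}, $B_--B_+-A_s\in S^{-j}(\Gamma)$ for every $j$. This
rapidly decaying difference can be absorbed into $W_s$.
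\end{proof}

\section{Finishing the main proof}

\subsection{Existence}\label{sec:exist}

Take $s$ from Proposition~\ref{prop:match}. Let $\psi\in C^\infty(\Rbar)$ equal
$1$ near $\rightarrow$ and have support in $\{x>0,\ \rho<1/4\}$. Let
$\kappa\in C^\infty(\R^d)$ vanish on a ball about the origin, as large as we
please, and equal $1$ outside a larger ball. Set
\[
  u_1=\kappa\,\big[\psi\,(e^{ix}B_++U_s)+(1-\psi)\,e^{ix}B_-\big].
\]
For large $r$, this function has the form \eqref{eq:form}--\eqref{eq:aw}. This
follows from Propositions~\ref{prop:wkb} and~\ref{prop:wake}, because
$(\rho\mu)^m=\rho^{-m}x^{-m}$ and $m-n=L-d$. Replacing $\rho$ by $\rff$ changes
only $w_1$.

In polar coordinates,
\begin{equation}\label{eq:radial}
  e^{-ir}Pe^{ir}=-2i\Big(\partial_r+\frac n{2r}\Big)+E,
\end{equation}
where $E$ lowers the order of a symbol by two. Hence, in any open cone,
\begin{equation}\label{eq:recursion}
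  e^{-ir}P(e^{ir}W)\in\frac{2ik}{r}\,W+S^{-n/2-k-2}
  \qquad\text{for }W\in S^{-n/2-k}.
\end{equation}

We claim that $Pu_1\in e^{ir}S^{-n/2-2}$. This can be checked near each point at
infinity. Near $\rightarrow$, and off the support of $\psi$, $Pu_1$ decays rapidly
by Proposition~\ref{prop:wkb} and \eqref{eq:PU}. The remaining directions lie in
$\Gamma$. There $u_1\in e^{ix}B_-+e^{ir}S^{-n/2}(\Gamma)$ by
Proposition~\ref{prop:match}, and \eqref{eq:recursion} with $k=0$ gives the claim.

For $k=1,2,\dots$ the coefficient $2ik$ in \eqref{eq:recursion} is nonzero, so
this error can be removed order by order. Borel's lemma yields
$W_3\in S^{-n/2-1}$ such that
\begin{equation}\label{eq:u2}
  u_2=u_1+\kappa e^{ir}W_3\qquad\text{satisfies}\qquad Pu_2\in\mathcal S(\R^d).
\end{equation}
By (LAP), $u=u_2-R_+Pu_2$ solves $Pu=0$, and $u-u_1\in e^{ir}S^{-n/2}$. We absorb
this difference into $w_0$, together with any discrepancy on a compact subset of
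$\R^d\setminus0$. Thus $u$ has the form \eqref{eq:form}--\eqref{eq:aw}.

\subsection{Uniqueness and the Poisson map}\label{sec:poisson}

The next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:poisson}
The map $\Pi$ extends continuously to $\mathcal D'(\Sph^n)\to\mathcal D'(\R^d)$.
Every solution of $Pu=0$ of the form \eqref{eq:form}--\eqref{eq:aw} equals
$C_n\Pi\delta_{-e_1}$.
\end{proposition}

\begin{proof}
Write $\langle u,f\rangle=\int u\bar f\dd z$. Fix $f\in C_c^\infty(\R^d)$, let
$v=R_-f$, and let $\gamma\in C^\infty(\Sph^n)$ be the boundary value of
$r^{n/2}e^{ir}v$. Let $\zeta_R=\zeta(r/R)$, where $\zeta\in C_c^\infty(\R)$ is
real and equals $1$ near $0$. For any solution of $Pu=0$ and all large $R$, the
symmetry of $P$ gives $\langle u,f\rangle=-\langle u,[P,\zeta_R]v\rangle$. Put
$z=Rt\theta$, with $\theta\in\Sph^n$. The identity becomes
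\begin{equation}\label{eq:pair}
  \langle u,f\rangle
  =R^{n/2}\iint e^{iRt}\,G(1/R,t,\theta)\,u(Rt\theta)\dd t\dd\theta .
\end{equation}
Here $G$ is smooth up to $1/R=0$ and has $t$-support in a fixed compact subset of
$(0,\infty)$. The main term $-2(\partial_r\zeta_R)\partial_r$ of the commutator
gives $G(0,t,\theta)=2i\,\zeta'(t)\,t^{n/2}\,\overline{\gamma(\theta)}$.

First apply \eqref{eq:pair} to \eqref{eq:Pi} and let $R\to\infty$. The outgoing
term has phase $2Rt$ and disappears on integrating by parts in $t$. Since
$\int_0^\infty\zeta'=-1$, we get
\begin{equation}\label{eq:Piadj}
  \langle\Pi g,f\rangle=-2i\int_{\Sph^n}g\,\bar\gamma\dd\theta .
\end{equation}
As $\gamma$ is smooth, this formula extends $\Pi$ weakly continuously to
distributions.

Now apply \eqref{eq:pair} to \eqref{eq:form}. On $X_0$ we have
$r\partial_r=\frac\mu2(\phi\cdot\partial_\phi-\rho\partial_\rho)$, which is smooth
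and tangent to $\mathrm{ff}$. So all the $(r\partial_r)^ka$ and $(r\partial_r)^kw$
are $O(r^M)$ for one fixed $M$. The phases in \eqref{eq:pair} are $2Rt$ and
$Rt(1+\theta_1)$. Integration by parts in $t$ therefore removes everything except
the plane wave term, cut off to a neighborhood of $\theta=-e_1$. There its
amplitude lies in $1+S^{-1}$, and $1+\theta_1$ has a minimum with value $0$ and
Hessian the identity. By (SP), the integral over $\theta$ is
$C_n(Rt)^{-n/2}\big(G(0,t,-e_1)+O(1/R)\big)$. Hence
\[
  \langle u,f\rangle=-2i\,C_n\,\overline{\gamma(-e_1)}
  =\langle C_n\Pi\delta_{-e_1},f\rangle . \qedhere
\]
\end{proof}

\subsection{Two examples}

Suppose that $Q=V$, with leading homogeneous term $V_L$. By
\eqref{eq:integrate}, the first function to be matched in step three is
$c_m(\by)=(2i)^{-1}\int_\R V_L(t,\by)\dd t$.

\begin{example}[The logarithm is needed]
Let $V=\langle r\rangle^{-d}$, so that $m=n$. Then $c_m$ is a nonzero multiple of
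$y^{-n}$, and we may take $h_m$ to be a nonzero multiple of $\log|\eta|$. Thus
$\beta(0)\ne0$, and $w_2(\rightarrow)\ne0$ by (SP). On the forward ray,
$e^{-ix}u-1$ is asymptotic to a nonzero multiple of $x^{-n/2}\log x$. So the bound
of one logarithm is optimal in every dimension.
\end{example}

\begin{example}[Inverse-square tail]
Let $d=3$, $L=2$ and $V_L=\mathsf A/r^2$. Then $c_1=\pi\mathsf A/(2iy)$ and
$h_1=\mathsf A/(4i|\eta|)$. Setting $\rho=0$ in the integrals $I_\ell$ gives the
leading term of $e^{-ix}u-1$ in the wake as an oscillatory integral:
\[
  \int e^{i\by\cdot\eta-ix|\eta|^2/2}h_1(\eta)\dd\eta
  =-\mathsf A\,e^{i\pi/4}\Big(\frac\pi2\Big)^{3/2}
   \frac{e^{iy^2/4x}}{\sqrt x}\,J_0\Big(\frac{y^2}{4x}\Big).
\]
This agrees with the Bessel profile in \cite[\S2.4]{LOSZ}, including the constant.
\end{example}

\section{Theorem with black-box or singular potential}\label{sec:bb}

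Only the last line of \S\ref{sec:exist} involves the interior of $\R^d$. So the
two other short-range forms of the theorem, \cite[Thm.~4 and \S2.3]{LOSZ}, follow
as well. We do not treat the Coulomb variant of \cite[App.~B]{LOSZ}.

\subsection{Black boxes}

Let $K$ be a compact subset of a bounded open set $\Omega\subset\R^d$, and let
some set of functions on $\Omega\setminus K$ be declared admissible.

\begin{theorem}\label{thm:bb}
Suppose that for every $f\in\mathcal S(\R^d)$ supported outside $\Omega$, the
equation $Pv=f$ has a smooth solution on $\R^d\setminus K$ that is admissible on
$\Omega\setminus K$ and lies in $e^{ir}S^{-n/2}$. Then $Pu=0$ has a smooth solution
on $\R^d\setminus K$ that is admissible on $\Omega\setminus K$ and has the form
\eqref{eq:form}--\eqref{eq:aw} away from $K\cup\{0\}$.
\end{theorem}

\begin{proof}
Choose $\kappa$ to vanish near $\overline\Omega$. With $u_2$ as in \eqref{eq:u2},
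let $v$ be the solution for $f=-Pu_2$. Then $u=u_2+v$ has the required form, and
it equals $v$ on $\Omega\setminus K$.
\end{proof}

\subsection{Singular potentials}

Let $V\in C^\infty(\R^d\setminus0;\R)$ lie in $S^{-L}$ at infinity. Suppose that
$V=\mathsf A/r^2+O(1/r)$ at the origin, with $\mathsf A>-(d-2)^2/4$. Let $H$ be
the Friedrichs realization of $\triangle-1+V$. Solutions of $Hv=f$ are required to
agree near the origin with an element of the domain of $H$.

\begin{theorem}
Theorem~\ref{thm:main} holds with $H$ in place of $P$.
\end{theorem}

\begin{proof}
Let $P$ have a smooth real potential equal to $V$ for $r\ge1$. It suffices to
solve $Hv=f$ with $v\in e^{ir}S^{-n/2}$, for every $f\in\mathcal S(\R^d)$. Indeed,
existence then follows as in Theorem~\ref{thm:bb}. Complex conjugation supplies
incoming solutions, so the proof of Proposition~\ref{prop:poisson} also applies.

We use Eidus's compactness argument \cite{Ei}. Put
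$v_\varepsilon=\tau_\varepsilon(H-i\varepsilon)^{-1}f$, with $\tau_\varepsilon>0$
chosen so that $\tau_\varepsilon+\|v_\varepsilon\|_{L^2(r<4)}=1$. Let
$\mathfrak q$ be the quadratic form of $H$. Its form norm dominates the $H^1$
norm, by Hardy's inequality if $d\ge3$ and because $\mathsf A>0$ if $d=2$. Take a
real $\zeta\in C_c^\infty(\{r<4\})$ equal to $1$ for $r\le3$. Then
\[
  \mathfrak q(\zeta v_\varepsilon)
  =\operatorname{Re}\langle\tau_\varepsilon f,\zeta^2v_\varepsilon\rangle
   +\|v_\varepsilon\nabla\zeta\|^2
\]
is bounded. So along some sequence $\varepsilon\to0$, we have
$\tau_\varepsilon\to\tau$, and $\zeta v_\varepsilon$ converges weakly in the form
domain and strongly in $L^2$. By elliptic regularity, $v_\varepsilon$ converges in
$C^\infty(\{0<r<3\})$.

Let $\kappa$ be smooth, vanish for $r\le1$ and equal $1$ for $r\ge2$. Then
\[
  \kappa v_\varepsilon
  =(P-i\varepsilon)^{-1}\big(\tau_\varepsilon\kappa f+[P,\kappa]v_\varepsilon\big),
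\]
and the data on the right converge in $\mathcal S(\R^d)$. By (LAP) and the
Banach--Steinhaus theorem, $\kappa v_\varepsilon$ converges in
$L^2_{\mathrm{loc}}$ to an element of $e^{ir}S^{-n/2}$. Thus $v_\varepsilon$ has a
limit $v\in e^{ir}S^{-n/2}$, with $Hv=\tau f$ and $\tau+\|v\|_{L^2(r<4)}=1$.

Suppose that $\tau=0$. Green's formula on large balls shows that the leading
coefficient of $v$ at infinity vanishes. By \eqref{eq:recursion}, so do all the
others, and $v\in L^2$. Kato's theorem \cite{Ka} states that if $V=o(1/r)$, an
$L^2$ solution of $(\triangle-1+V)v=0$ outside a ball vanishes for large $r$.
Unique continuation on the connected set $\R^d\setminus0$ then gives $v=0$,
contradicting the normalization. Hence $\tau>0$, and $v/\tau$ is the required
solution.
\end{proof}

\end{document}
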